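\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Central extensions over the integers]{Central extensions of
preprojective algebras over the integers, nilradicals, and the Lefschetz
property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The preprojective algebra of a Dynkin quiver goes back to Gelfand and
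Ponomarev \cite{GP}, and its deformations $\Pi_\lambda$ to Crawley-Boevey
and Holland \cite{CBH}. The family $\Pi_\lambda$ is far from flat, since it
vanishes off the root hyperplanes. Nevertheless, Etingof and Rains
\cite{ER} showed that over $\CC$ the algebra $\Pi$ in which $\lambda$ is a
variable is Gorenstein. They also showed that its restrictions
$\Pi^\mu_\lambda$ to the lines $\mu z+\lambda$, with $\mu$ regular, are flat
deformations of a Frobenius algebra $\Pi_0^\mu$. Their finer statements, on
the socle, on semisimplicity and on the rank of $z$, concern generic
parameters.

These results have been extended in two directions. Over $\CC$, Etingof,
Latour and Rains \cite{ELR} proved for generic $\mu$ that $\Pi_0^\mu$ is
symmetric, and described its center and trace space through the nilpotent
Lie algebra $\n$, using a computer in type $E$. Recently Karmazyn and Pan
\cite{KP} and Bi \cite{Bi} proved that the trace spaces of $\Pi$ and of its
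corners $e\Pi e$ are Cohen--Macaulay over $\CC$, and deduced the Hua--Toda
flatness conjecture for contraction algebras. In \cite{KP} the trace space
of $\Pi$ is identified with the module of vector fields modulo the
logarithmic ones. Over an arbitrary field, Herschend and Minamoto
\cite{HM} proved that $\Pi_0^\mu$ is finite dimensional exactly for regular
$\mu$, with the dimension found in \cite{ER}. (We believe that they have also
announced its symmetry in that setting.)

The goal of this paper is to prove the main theorems of \cite{ER} over
every commutative ring, together with a description of the center and the
trace space, and to replace the genericity assumptions in them by necessary
and sufficient conditions. We treat all corners at once. The central point
is that \emph{over $\Z$, the trace space of a corner of $\Pi$ is the
cokernel of $\ad(x+E)$ on the nilradical of the corresponding parabolic
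subalgebra}, where $x$ is the generic element of the Cartan subalgebra and
$E$ is a principal nilpotent. This is an integral form of the description
in \cite{ELR}. The description by vector fields is false over $\Z$ in types
$D$ and $E$, because the vertex idempotents do not generate the trace space
at bad primes \cite{MOV,Sc}. Our theorem accounts for the missing classes.
It also yields an explicit symmetrizing trace, a presentation of the center
by congruences, and the blocks of $\Pi_\lambda^\mu$.

Our method is to show that the modules in question have projective
dimension one over the ring of parameters. Such modules are determined in
codimension two, where only the root systems $A_1$, $A_1\times A_1$ and
$A_2$ occur. We use no computer calculation, and none of the results of
\cite{ER,ELR,HM,KP,Bi}.

We also prove that $z$ has the hard Lefschetz property for every dominant
regular real weight, and obtain a version for weights on the walls. This
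proves an observation made by computer in \cite{ER}. Statements of Lefschetz
type were known for generic weights in characteristic zero \cite{ER,HM}. The
property can fail for other real weights, and can fail for all weights in
characteristic $2$. We do not determine its exact locus.

Section 2 fixes notation and collects background, and Section 3 contains
the statements. In Section 4 we study the fibers of $\Pi$ and bound
projective dimensions. Section 5 proves the first two theorems, and Section
6 treats the Lefschetz property.

\section{Preliminaries}

\subsection{Roots and deformed preprojective algebras}

Let $Q$ be a quiver of type $ADE$ with vertex set $I$, $r=|I|$, and Coxeter
number $h$. Let $\overline Q$ be its double and $C$ the adjacency matrix of
$\overline Q$. Put $S=\Z[x_i:i\in I]$ with $\deg x_i=2$, let $S_+$ be the
ideal of the variables, and let $K$ be the fraction field. We regard $\F_p$
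as the $S$-module $S/(p,S_+)$.

The $x_i$ are the simple roots of a root system $\Delta$ with inner product
$\langle\,,\rangle$. Thus a root $\alpha=\sum\alpha_ix_i$ is an element of
$S$, with a value $\alpha(\lambda)$ at each $\lambda\in k^I$, for any
commutative ring $k$. The Weyl group acts by
$(s_i\lambda)_j=\lambda_j-\langle x_i,x_j\rangle\lambda_i$. Let $\theta$ be
the highest root and $\delta=\prod_{\alpha>0}\alpha$. For a nonempty
$J\subset I$ put
$$
\alpha_J=\sum_{j\in J}\alpha_j,\qquad
\Delta^J=\{\alpha\in\Delta:\alpha_J>0\},\qquad
\delta_J=\prod_{\alpha\in\Delta^J}\alpha .
$$

Let $\cP$ be the path algebra of $\overline Q$ over $S$, with vertex
idempotents $e_i$ and arrows of degree $1$. Put
$$
\Pi=\cP/(\varrho),\qquad \varrho=\sum_{a\in Q}[a,a^*]-\sum_{i\in I}x_ie_i .
$$
The specialization of $\Pi$ at $\lambda\in k^I$ is denoted $\Pi_\lambda$. We
write $e_J=\sum_{j\in J}e_j$, and $A_\natural=A/[A,A]$ for the trace space
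of an algebra $A$. Unadorned tensor products of bimodules are taken over the
span of the $e_i$.

We use the following known facts (see \cite{BBK,MOV}). Over any field $k$,
the algebra $\Pi_0$ is Frobenius, its socle is $\Pi_0[h-2]$, and its matrix
Hilbert series is the polynomial
\begin{equation}\label{H0}
H_0(t)=\frac{1+Pt^h}{1-Ct+t^2}=1+\dots+Pt^{h-2},
\end{equation}
where $P$ is the permutation matrix of the involution $-w_0$. As this does
not depend on $k$, the group $\Pi/S_+\Pi$ is free of finite rank. So $\Pi$
is a finitely generated $S$-module.

Let $V$ be the span of the arrows. Over $k$, the presentation of $\Pi_0$
gives the standard exact sequence
\begin{equation}\label{bimod}
0\to\Omega\to\Pi_0\otimes\Pi_0\xrightarrow{\partial}
\Pi_0\otimes V\otimes\Pi_0\to\Pi_0\otimes\Pi_0\to\Pi_0\to0 .
\end{equation}
Here $\Omega=\ker\partial$, the source of $\partial$ is generated in degree
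$2$, and $\partial(u\otimes v)$ is the image of $u\varrho v$ under the
derivation sending each arrow $b$ to $1\otimes b\otimes1$.

\begin{lemma}\label{omega}
The bimodule $\Omega$ has Hilbert series $t^hPH_0(t)$, and is free of rank
one on either side. Its dual $\Omega^*$ is free on either side on an element
$\sum_i g_i$, where the $g_i\in e_i\Omega^*e_i$ form a basis of the lowest
component, of degree $2-2h$.
\end{lemma}

\begin{proof}
The sequence \eqref{bimod} splits on either side. So $\Omega$ is projective
on either side, with Hilbert series $H_0(1-Ct+t^2)H_0-H_0=t^hPH_0$. Hence it
contains each indecomposable projective once, generated in degree $h$. The
statement on $\Omega^*$ follows, since $\Pi_0$ is Frobenius and the top term
of $t^hPH_0$ is $t^{2h-2}$ times the identity matrix.
\end{proof}

\subsection{Nilradicals}

Let $\n_-\oplus\mathfrak h\oplus\n$ be the Chevalley Lie ring of type $Q$
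in which $\mathfrak h=\Z^I$ has the basis $\omega_i$ dual to the $x_i$. Let
$E_\alpha$ be a Chevalley basis of $\n$, and $E_i,F_i,H_i$ the Chevalley
generators. Put $E=\sum E_i$ and $X=\sum x_i\omega_i+E$. The span $\uu_J$ of
the $E_\alpha$, $\alpha\in\Delta^J$, is the nilradical of a parabolic
subalgebra. Define
$$
N_J=\operatorname{coker}(\ad X:\uu_J\otimes S\to\uu_J\otimes S),
\qquad N=N_I .
$$
These modules are graded by $\deg E_\alpha=2(\alpha_I-1)$. The map $\ad X$
is triangular, with determinant $\delta_J$.

Let $\tau:N\to K/S$ send the class of $y$ to the coefficient of $E_\theta$
in $(\ad X)^{-1}y$. It has degree $2-2h$. For $y=E_i$ this coefficient is the
rational function
\begin{equation}\label{tau}
\tau_i=\sum\frac{\pm1}{\beta_1\beta_2\cdots\beta_{h-1}} .
\end{equation}
The sum is over the chains of roots $x_i=\beta_1,\dots,\beta_{h-1}=\theta$
whose successive differences are simple roots, and the signs come from the
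structure constants. These functions first appeared in \cite{ELR}.

\subsection{Modules of projective dimension one}

Call a finitely generated graded $S$-module $M$ \emph{admissible} if it is
killed by a power of $\delta$ and has a graded free resolution
$0\to F_1\to F_0\to M\to0$. The associated primes of such a module are among
the ideals $(\alpha)$. The determinant of $F_1\to F_0$ is
$f=\pm\prod_{\alpha>0}\alpha^{m_\alpha}$, where $m_\alpha$ is the length of
the localization $M_{(\alpha)}$. The dual
$$
M^\vee=\Hom_S(M,K/S)=\Ext^1_S(M,S)
$$
is the cokernel of the transposed matrix. So it is admissible, it has the
same lengths $m_\alpha$ and locally the same number of generators as $M$,
and $M^\vee\otimes_S\F_p=\Tor_1^S(M,\F_p)^*$.

\begin{lemma}\label{comm}
(i) A finitely generated graded $S$-module which is free at each prime
$(p,S_+)$ is graded free. Hence, if $\Tor_2^S(M,\F_p)=0$ for all $p$, then
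$M$ has a graded free resolution of length at most one.

(ii) An admissible module $M$ embeds in $\bigoplus_{\alpha>0}M_{(\alpha)}$.
An element of this sum belongs to $M$ if it does so after localization at
every prime of height $\le2$.

(iii) Let $M$ be admissible, and let $T$ be a commutative $S$-algebra in
which $f$ is a nonzerodivisor. Then the resolution of $M$ stays exact over
$T$, and $M^\vee\otimes_ST=\Hom_T(M\otimes_ST,T[f^{-1}]/T)$.
\end{lemma}

\begin{proof}
(i) The quotient by $S_+$ is a free abelian group of the same rank as the
module, and a homogeneous basis of it lifts to a basis. For the second
statement apply this to the first syzygy of $M$.

(ii) The embedding follows from the description of the associated primes.
Let $M'$ be generated by $M$ and the given element. If $M'\ne M$, take a
minimal prime $\p$ of $M'/M$. It has height $\ge3$, so $M_\p$ has depth
$\ge2$, and the extension of $M'_\p/M_\p$ by $M_\p$ splits. Then $\p$ is
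associated to $M'$, which is impossible.

(iii) A square matrix whose determinant is a nonzerodivisor is injective,
and both sides of the formula are the cokernel of its transpose.
\end{proof}

\section{The main results}

Fix a nonempty $J\subset I$ and put $B=e_J\Pi e_J$. For $J=I$ this is $\Pi$,
and for the nodal vertex it is the spherical subalgebra of \cite{ER}.

\subsection{The generic deformed preprojective algebra}

\begin{theorem}\label{main}
(i) Each $e_i\Pi e_j$ has a graded free resolution $F_1\hookrightarrow F_0$
over $S$, with determinant $\pm\prod_{\alpha>0}\alpha^{\alpha_i\alpha_j}$.
The degrees of the generators of $F_0$ and $F_1$ are counted by the $(i,j)$
entries of $H_0(t)$ and $t^hPH_0(t)$. In particular, $\Pi$ is a free abelian
group with Hilbert series $(1-t^{2h})(1-t^2)^{-r}(1-Ct+t^2)^{-1}$.

(ii) There is an isomorphism of graded $S$-modules $B_\natural\cong N_J$
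which sends $e_j$ to $E_j$ for $j\in J$.

(iii) Regard $\tau$ as a trace on $\Pi$ by means of (ii). Then
$y\mapsto\tau(y\,\cdot)$ is an isomorphism of bimodules $B\to B^\vee$.

(iv) The center of $B$ is isomorphic to $N_J^\vee$ as a module. As a ring,
it consists of the tuples $(f_\alpha)\in\prod_{\alpha\in\Delta^J}S/(\alpha)$
such that
$$
f_\alpha\equiv f_\beta\mod(\alpha,\beta)\qquad
\text{whenever }\langle\alpha,\beta\rangle\ne0 .
$$
\end{theorem}

The proof is given in Sections 4 and 5.

\medskip
{\bf Remark.} Trace spaces commute with base change. So for every
commutative ring $k$ and every $\lambda\in k^I$,
$$
\Pi_\lambda/[\Pi_\lambda,\Pi_\lambda]\cong\n_k/[\lambda+E,\n_k].
$$
For $k=\Z$ and $\lambda=0$, the torsion on the left was computed by Schedler
\cite{Sc}, and the torsion on the right by Springer \cite{Sp}. Thus they
computed the same group. For $J=I$ and over $\CC$, the ring in (iv) should
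be compared with the partial normalization of the Coxeter arrangement in
\cite{GMS}.

\subsection{Central extensions}

Let $k$ be a nonzero commutative ring and $\lambda,\mu\in k^I$. Let
$\Pi^\mu_\lambda$ and $B^\mu_\lambda$ be obtained from $\Pi$ and $B$ by the
base change $S\to k[z]$, $x_i\mapsto\mu_iz+\lambda_i$. They are filtered,
with $\deg z=2$, and they are graded if $\lambda=0$. Call $\mu$
\emph{$J$-regular} if $\alpha(\mu)$ is a unit for all $\alpha\in\Delta^J$.

\begin{theorem}\label{ext}
The $k$-module $B_0^\mu$ is finitely generated if and only if $\mu$ is
$J$-regular. In that case the following hold for every $\lambda$.

(i) $B^\mu_\lambda$ is free over $k$ of rank
$\sum_{\alpha\in\Delta^J}\alpha_J^2$, and
$\operatorname{gr}B^\mu_\lambda=B^\mu_0$. The Hilbert series of $B_0^\mu$ is
the $J\times J$ block of $(1-t^{2h})(1-t^2)^{-1}(1-Ct+t^2)^{-1}$.

(ii) $B^\mu_\lambda$ is a symmetric $k$-algebra. A symmetrizing trace $\Tr$
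is given by the coefficient of $z^{-1}$ in the expansion of $\tau$ at
$z=\infty$.

(iii) The trace space of $B^\mu_\lambda$ is $\uu_J\otimes k$, with $z$ acting
by $-\ad(\lambda+E)(\ad\mu)^{-1}$. The center is $Z(B)\otimes_Sk[z]$. Both
are free over $k$ of rank $|\Delta^J|$.

(iv) In $B_0^\mu$ one has $z^{h-1}=0$. For $j\in J$, the top component
$e_jB_0^\mu[2h-4]$ is spanned by $z^{h-2}e_j$ if and only if $\tau_j(\mu)$ is
a unit. Over a field, the top component of $B_0^\mu$ is its socle, and
$\tau_j$ is a nonzero rational function whatever the characteristic.

(v) Let $k$ be an algebraically closed field. Join distinct roots
$\alpha,\beta\in\Delta^J$ by an edge if $\langle\alpha,\beta\rangle\ne0$ and
$\alpha(\lambda)/\alpha(\mu)=\beta(\lambda)/\beta(\mu)$. The blocks of
$B^\mu_\lambda$ are in bijection with the components of this graph, and
$B^\mu_\lambda$ is semisimple if and only if there are no edges.
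\end{theorem}

We prove this in Section 5.

\subsection{Nonnegative weights}

\begin{theorem}\label{lef}
Let $k=\CC$. Suppose that all $\mu_j$ are real and nonnegative, and that
$\mu_i>0$. Then
$$
z^m:\Pi^\mu_0[h-2-m]e_i\to\Pi^\mu_0[h-2+m]e_i
$$
is bijective for $0\le m\le h-2$.
\end{theorem}

This is proved in Section 6. If all $\mu_j$ are positive, it gives the hard
Lefschetz property for the whole of $\Pi_0^\mu$. If $i$ is the nodal vertex
and $\mu_j=\delta_{ij}$, it shows that $z^{h-2}$ spans the socle of the
algebra $e_i\Pi_0^\mu e_i$. This is the algebra $B(0)$ of
\cite[Section 3.3]{ER}, where the statement was checked with Magma.

\section{Fibers and resolutions}

\subsection{Fibers in codimension at most two}

For $\lambda$ over a field put
$\Delta_\lambda=\{\alpha\in\Delta:\alpha(\lambda)=0\}$.

\begin{lemma}\label{fiber}
Let $\p\subset S$ be a prime of height $\le2$, with residue field $k$, and
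let $\lambda\in k^I$ be the image of $(x_i)$. Then $\Delta_\lambda$ is empty
or of type $A_1$, $A_1\times A_1$ or $A_2$, and the following hold.

(i) $\Pi_\lambda$ is Morita equivalent to the preprojective algebra of this
type. The dimension vectors of its simple modules form the positive base of
$\Delta_\lambda$.

(ii) The maps $k^I\to(\Pi_\lambda)_\natural$, $\xi\mapsto\sum\xi_ie_i$, and
$k^I\to N\otimes_Sk$, $\xi\mapsto\sum\xi_iE_i$, are surjective. Both have
kernel $\{\xi:\alpha(\xi)=0\text{ for all }\alpha\in\Delta_\lambda\}$.
\end{lemma}

\begin{proof}
The intersection of $\Delta$ with a rational subspace is conjugate to the
set of roots supported on some $I'\subset I$ \cite[VI, \S1.7]{Bo}. In
particular, two nonproportional roots extend to a basis of the root lattice,
and so they remain independent modulo any prime. Hence $\Delta_\lambda$ has
rank $\le1$ if $\operatorname{char}k>0$, and in all cases it is such an
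intersection, of rank $\le2$.

Take a shortest sequence of simple reflections which brings
$\Delta_\lambda$ to the \emph{standard position}, where it is the set of
roots supported on some $I'$. Each $s_i$ in it is applied to a vector with
nonzero $i$-th coordinate, since otherwise it could be dropped.

(i) If $\lambda_i\ne0$, there is an equivalence between modules over
$\Pi_\lambda$ and over $\Pi_{s_i\lambda}$ which acts on dimension vectors by
$s_i$ \cite[Theorem 5.1]{CBH}. It replaces $e_iM$ by its complement in the
sum of the neighboring spaces $e_jM$, and is defined over any field.

For any $\lambda$, the dimension vector $d$ of a simple module $M$ lies in
$\Delta_\lambda$. Indeed, choose $i$ with $\langle d,x_i\rangle>0$. If
$\lambda_i\neq0$, reflect and use induction on $\dim M$. If $\lambda_i=0$,
consider the maps from $e_iM$ to the sum of the neighboring spaces and back.
Their composition is zero, so by the inequality the first is not injective
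or the second is not surjective. Thus $M$ has the one-dimensional module at
$i$ as a submodule or a quotient, and $d=x_i$.

In the standard position it follows that each $e_j$ with $j\notin I'$ kills
all simple modules, and so is zero. Then $\Pi_\lambda$ is the preprojective
algebra of $I'$. Reflecting back gives (i).

(ii) For the types listed, the dimension of the trace space of the
preprojective algebra equals the rank. The characters of the simple
$\Pi_\lambda$-modules take the values $\beta(\xi)$ on $\sum\xi_ie_i$, where
$\beta$ runs over a base of $\Delta_\lambda$. These forms are independent
over $k$, which proves the claim for the first map.

The target of the second map is $\n_k/[\lambda+E,\n_k]$. Its kernel
$W_\lambda$ consists of those $\xi$ for which some $\xi+y$, $y\in\n_k$,
commutes with $\lambda+E$. In the standard position, $\ad(\lambda+E)$ is
invertible on the span of the $E_\alpha$ with
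$\alpha\notin\Delta_\lambda$. So the target is the cokernel of $\ad E$ for
the subdiagram $I'$. This has the basis $E_i$, $i\in I'$, and the claim
holds.

It remains to see that if $\lambda_i\ne0$, then $s_i$ preserves the dimension
of the target and carries $W_\lambda$ to $W_{s_i\lambda}$. Let
$\phi=\exp(\lambda_i\ad F_i)$, defined by divided powers. A computation in
$\mathfrak{sl}_2$ gives
$$
\phi(\lambda+E)=s_i\lambda+E,\qquad
\phi(\xi+cE_i)=s_i\xi+cE_i\quad\text{if }c\lambda_i=\xi_i .
$$
The span $\n'$ of the $E_\alpha$, $\alpha\ne x_i$, is stable under $\phi$.
The cokernels of $\ad(\lambda+E)$ on $\n'$ and on $\n_k$ agree because
$\lambda_i\ne0$, and likewise for $s_i\lambda$. So the dimensions are equal.
If $\xi+y$ commutes with $\lambda+E$, then $y\in cE_i+\n'$ with
$c\lambda_i=\xi_i$. Applying $\phi$ gives
$s_iW_\lambda\subset W_{s_i\lambda}$, and equality follows by symmetry.
\end{proof}

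\subsection{The resolution of $\Pi$}

We use the beginning of the Shafarevich complex (cf.\ \cite{EG}),
$$
G:\quad\cP\otimes\cP\otimes\cP\to\cP\otimes\cP\to\cP ,
$$
with differentials
$u\otimes v\otimes w\mapsto u\varrho v\otimes w-u\otimes v\varrho w$ and
$u\otimes v\mapsto u\varrho v$. It consists of free $S$-modules, and
$H_0(G)=\Pi$. Let $k_\alpha$ be the residue field of the prime $(\alpha)$.

\begin{proposition}\label{res}
Theorem \ref{main}(i) holds. Moreover, $H_1(G)=0$, there is a graded
bimodule isomorphism $\Tor_1^S(\Pi,\F_p)\cong\Omega$, and
$\Pi_{(\alpha)}=\End(V_\alpha)$ for a $k_\alpha$-space $V_\alpha$ of
dimension vector $\alpha$.
\end{proposition}

\begin{proof}
Let $k=\F_p$. We first embed $H=H_1(G\otimes_Sk)$ in $\Omega$. Let
$\rr\subset\cP_k$ be the ideal of the relation, and let $M$ be the cokernel
of the first differential of $G\otimes_Sk$. There is an exact sequence
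$$
0\to H\to M\xrightarrow{d}\rr\to0,
$$
and $d(m)m'=m\,d(m')$ in $M$. Hence $\rr H=0$, $\rr M=M\rr$, and
$M/\rr M=\Pi_0\otimes\Pi_0$. Since $\cP_k$ is hereditary, the sequence splits
as a sequence of left modules, so $H\cap\rr M=0$. Thus $H$ embeds in
$\Pi_0\otimes\Pi_0$, and its image is killed by $\partial$.

Let $n=\dim\Pi_0=\dim\Omega$. Lift a homogeneous basis of each
$e_i(\Pi/S_+\Pi)e_j$ to get a surjection $F_0=S^n\to\Pi$, with kernel $F_1$.
Then $F_1\otimes_Sk=\Tor_1^S(\Pi,k)$. By Lemma \ref{fiber} we have
$\Pi\otimes_SK=0$, so $F_1$ has rank $n$. The K\"unneth spectral sequence
gives an exact sequence of bimodules
$$
\Tor_2^S(\Pi,k)\to H_1(G)\otimes_Sk\to H\to\Tor_1^S(\Pi,k)\to0 .
$$
Therefore $n\le\dim F_1\otimes_Sk\le\dim H\le n$. It follows that
$\Tor_1^S(\Pi,k)=H=\Omega$ and that $F_1$ is free at $(p,S_+)$. By Lemmas
\ref{comm}(i) and \ref{omega}, $F_1$ is free with generators of the stated
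degrees. The same sequence now gives $H_1(G)\otimes_S\F_p=0$ for all $p$, so
$H_1(G)=0$ by the graded Nakayama lemma.

By Lemma \ref{fiber}, $\Pi$ vanishes at the primes of height one other than
the $(\alpha)$. So $\Pi$ is admissible, and in particular it has no
$\Z$-torsion. The Artinian algebra $\Pi_{(\alpha)}$ is a matrix algebra over
$k_\alpha$ modulo $\alpha$. Lifting matrix units, we see that it is a matrix
algebra over $\Lambda=S_{(\alpha)}/(\alpha^m)$ for some $m\ge1$. In its column
module $e_i$ has rank $\alpha_i$, so the trace of the relation $\varrho=0$
gives $\alpha=0$ in $\Lambda$. Thus $m=1$, and $e_i\Pi e_j$ has length
$\alpha_i\alpha_j$ at $(\alpha)$. This gives the determinant.
\end{proof}

In particular, $\Pi$ is a subalgebra of $\prod_{\alpha>0}\End(V_\alpha)$.

\subsection{The trace space}

We proceed by removing a vertex, as in \cite{MOV,ELR}. Those papers remove
the nodal vertex in types $D$ and $E$. We remove one at which the corner is
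commutative or nearly so.

\begin{proposition}\label{adm}
The module $\Pi_\natural$ is admissible.
\end{proposition}

\begin{proof}
For $i\in I$ put $B=e_i\Pi e_i$ and $\overline\Pi=\Pi/\Pi e_i\Pi$. There is
an exact sequence
$$
B_\natural\to\Pi_\natural\to\overline\Pi_\natural\to0 .
$$
The algebra $\overline\Pi$ is the product of the algebras attached to the
components of $Q\setminus\{i\}$, with scalars extended to $S$. So
$\overline\Pi_\natural$ is admissible, by induction on the rank. The first
map is injective at each $(\alpha)$ by Proposition \ref{res}, hence it is
injective if $B_\natural$ is admissible. It therefore suffices to find one
$i$ for which $B_\natural$ is admissible.

Unless $Q$ has type $E_8$, we can choose $i$ with $\theta_i=1$. Then $B$
embeds in a product of fields, and $B_\natural=B$ is admissible.

In type $E_8$ let $i$ be the end of the long leg. Then $\theta_i=2$, and
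$\alpha_i\le1$ for all other roots. We have $P=1$, and $\det(1-Ct+t^2)$ is
the Coxeter polynomial evaluated at $t^2$. With $\Phi_m$ the cyclotomic
polynomials in $t^2$, Cramer's rule gives
$$
H_0(t)_{ii}=(1+t^{30})\,\Phi_2\Phi_{18}/\Phi_{30}=(1+t^{10})(1+t^{18}).
$$
Let $u,v\in B$ lift generators of $B/S_+B$ of degrees $10$ and $18$. Over
each $\F_p$, the right ideal of $\Pi_0$ generated by $u$ contains the socle
of $e_i\Pi_0$, so $uv\ne0$ there. Hence $1,u,v,uv$ span $B$ over $S$, and
$[B,B]$ is spanned by
$$
c=[u,v],\qquad uc=[u,uv],\qquad cv=[uv,v].
$$
The module $[B,B]$ vanishes at $(\alpha)$ for $\alpha\ne\theta$, and equals
$\mathfrak{sl}_2(k_\theta)$ at $(\theta)$. So it is killed by $\theta$, and
it is free over $S/(\theta)$ on these three elements.

Let $F_1\to F_0$ be the resolution of $B$. If $y\in B$ and $\theta y=0$,
choose a lift $\tilde y\in F_0$ and let $\kappa(y)$ be the class of
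$\theta\tilde y$ in
$$
F_1\otimes_S\F_p=\Tor_1^S(B,\F_p)=e_i\Omega e_i .
$$
The map $\kappa$ is natural, so it commutes with multiplication by $B$ on
both sides. We claim that $\kappa(c)\ne0$. Otherwise $\theta\tilde c\in pF_1$,
because $F_1$ begins in degree $30$, and hence $c\in pB$. Then $B/pB$ is
commutative. But its fiber at the prime $(p,\theta)$ is a $2\times2$ matrix
algebra by Lemma \ref{fiber}, a contradiction.

By Lemma \ref{omega}, $\kappa(c)$ is therefore a free generator of
$e_i\Omega e_i$ over $e_i\Pi_0e_i$ on either side. So $\kappa(c)$,
$\kappa(uc)$ and $\kappa(cv)$ are nonzero, and they have distinct degrees.
This says that $\Tor_1^S([B,B],\F_p)\to\Tor_1^S(B,\F_p)$ is injective. Hence
$\Tor_2^S(B_\natural,\F_p)=0$, and Lemma \ref{comm}(i) applies.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ext}}

\subsection{Proof of Theorem \ref{main}}

Part (i) is contained in Proposition \ref{res}.

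\medskip
\emph{Part (ii) for $J=I$.} Let $L=\bigoplus_{\alpha>0}k_\alpha$. By
Propositions \ref{res} and \ref{adm}, the characters of the $V_\alpha$ embed
$\Pi_\natural$ in $L$, and send $e_i$ to $v_i=(\alpha_i)_\alpha$. The module
$N$ is admissible and has length one at each $(\alpha)$. By Lemma
\ref{fiber}(ii), there is an isomorphism $N_{(\alpha)}\cong k_\alpha$ with
$E_i\mapsto\alpha_i$. So $N$ also embeds in $L$, with $E_i\mapsto v_i$.

By Lemma \ref{fiber}(ii) and Nakayama's lemma, both submodules are generated
by the $v_i$ at every prime of height $\le2$. By Lemma \ref{comm}(ii) they
coincide. The resulting isomorphism is graded. Indeed, its homogeneous
components of nonzero degree kill the $e_i$, so they vanish at every
$(\alpha)$, and hence vanish.

\medskip
\emph{Part (iii).} We have $\Pi^\vee\otimes_S\F_p\cong\Omega^*$, and $\tau$
lies in the lowest degree $2-2h$ of $\Pi^\vee$. Suppose its image in
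$\Omega^*$ is zero. Then $\tau=p\tau'$, and $\tau'$ is a trace because
$\Pi^\vee$ has no $p$-torsion. This is impossible: $N^\vee$ is the cokernel
of the transpose of $\ad X$, so its component of degree $2-2h$ is $\Z\tau$.

Write the image of $\tau$ as $\sum c_ig_i$, in the notation of Lemma
\ref{omega}. It commutes with every arrow $b\in e_i\Pi_0e_j$, so
$c_ig_ib=c_jbg_j$. Both $g_ib$ and $bg_j$ are nonzero, and $Q$ is connected.
Hence all $c_i$ are nonzero, and the image of $\tau$ generates $\Omega^*$.
As this holds for all $p$, the bimodule map $\Pi\to\Pi^\vee$ is surjective.
Both sides are admissible with the same lengths at the primes $(\alpha)$, so
it is bijective. Multiplying by $e_J$ on both sides gives the statement for
$B$.

\medskip
\emph{Part (ii) for general $J$.} Put $e=e_J$ and
$\overline\Pi=\Pi/\Pi e\Pi$. We show that the sequence
\begin{equation}\label{exc}
0\to B_\natural\to\Pi_\natural\to\overline\Pi_\natural\to0
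\end{equation}
is exact. (Over $\CC$, Bi \cite{Bi} obtained such a sequence for the central
extensions.) For a $\Pi$-bimodule $M$ on which $S$ acts centrally, consider
the complex
$$
D(M):\quad\bigoplus_ie_iMe_i\xrightarrow{d_2}
\bigoplus_{b\in\overline Q}M_b\xrightarrow{d_1}\bigoplus_ie_iMe_i ,
$$
where $M_b=e_jMe_i$ if $b\in e_i\Pi e_j$. Here $d_1(m_b)=\sum[b,m_b]$, and
$d_2m$ has the components $[a^*,m]$ at $a$ and $-[a,m]$ at $a^*$, for
$a\in Q$. The functor $D$ is exact, and $H_0(D(M))=M/[\Pi,M]$.

We claim that $H_1(D(\Pi))=0$. At $(\alpha)$ the Euler characteristic of
$D(\Pi)$ is $\langle\alpha,\alpha\rangle=2$, while $H_0$ and $H_2$ are
one-dimensional. So $H_1$ is supported in height $\ge2$, and
$\Hom_S(H_1,K/S)=0$. Consequently a map from the middle term to $K/S$ which
kills the image of $d_2$ factors through the image of $d_1$. It then extends
to the last term, since
$\Ext^1_S(\Pi_\natural,K/S)=\Ext^2_S(\Pi_\natural,S)=0$. Thus
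$\Hom_S(D(\Pi),K/S)$ is exact in the middle. By (iii) this complex is
isomorphic to $D(\Pi)$, up to signs, and the claim follows.

Applying the claim to the components of $Q\setminus J$, we get
$H_1(D(\overline\Pi))=0$. Hence $\Pi e\Pi/[\Pi,\Pi e\Pi]$ embeds in
$\Pi_\natural$, with quotient $\overline\Pi_\natural$. Now the zeroth
Hochschild homology of $\Pi$ with coefficients in $\Pi e\otimes_Be\Pi$ is
$B_\natural$. So \eqref{exc} follows once we know that the multiplication map
$\Pi e\otimes_Be\Pi\to\Pi e\Pi$ is bijective.

Let $\fa=\cP e\cP$ and $\rr=\cP\varrho\cP$. Cutting paths at their first and
last visits to $J$ shows that $\cP e\otimes_{e\cP e}e\cP=\fa$. So the map in
question is
$$
\fa/(\fa\rr+\rr\fa)\to\fa/(\fa\cap\rr).
$$
An element of $\fa\cap\rr$ is the differential of some
$\xi\in\cP\otimes\cP$. The image of $\xi$ in the Shafarevich complex of
$Q\setminus J$ is a cycle, hence a boundary by Proposition \ref{res}.
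Subtracting a lift of this boundary, we may assume that
$\xi\in\fa\otimes\cP+\cP\otimes\fa$. Then its differential lies in
$\fa\rr+\rr\fa$. This proves \eqref{exc}.

The element $\delta_J$ kills $B_\natural$ and is a nonzerodivisor on
$\overline\Pi_\natural$. So $B_\natural$ is the kernel of $\delta_J$ on
$\Pi_\natural$. Similarly, $\ad X$ is injective on $(\n/\uu_J)\otimes S$,
with determinant $\delta/\delta_J$, so $N_J$ is the kernel of $\delta_J$ on
$N$. Therefore $B_\natural\cong N_J$.

\medskip
\emph{Part (iv).} By (iii), central elements correspond to traces, so
$Z(B)\cong N_J^\vee$. In particular $Z(B)$ is admissible. Dualizing
\eqref{exc} shows that $Z(\Pi)\to Z(B)$ is surjective. Central elements act
on $V_\alpha$ by scalars that are integral over $S$, so
$Z(B)\subset\prod_{\alpha\in\Delta^J}S/(\alpha)$. Let $Z'$ be the ring defined
by the congruences. The ideals $(\alpha,\beta)$ are prime of height two. So,
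by Lemma \ref{comm}(ii), it suffices to show that $Z(B)_\p=Z'_\p$ for all
$\p$ of height $\le2$.

Suppose first that $J=I$. The claim is clear unless $\p=(\beta,\gamma)$,
where $\beta,\gamma$ is the positive base of a subsystem of rank two. In
that case $S_\p/(\delta)$ has colength one in $Z'_\p$, in both types. In type
$A_1\times A_1$ it is clear that $Z(\Pi)_\p\subset Z'_\p$. In type $A_2$, the
module $(\Pi_\natural)_\p$ is spanned by the vectors $(1,0,1)$ and $(0,1,1)$,
in the coordinates $\beta,\gamma,\beta+\gamma$. It is stable under the
center, which forces
$f_\beta\equiv f_{\beta+\gamma}\equiv f_\gamma$ modulo $\p$. So we have the
same inclusion. Finally, $(\Pi_\natural)_\p$ needs two generators, and hence
so does its dual $Z(\Pi)_\p$. Thus $Z(\Pi)_\p\ne S_\p/(\delta)$, and
$Z(\Pi)_\p=Z'_\p$.

For general $J$, the ring $Z(B)_\p$ is the projection of the ring just found
to the factors in $\Delta^J$. This projection is $Z'_\p$. \qed

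\subsection{Proof of Theorem \ref{ext}}

Suppose that $\alpha(\mu)$ lies in a maximal ideal $\mathfrak m$ for some
$\alpha\in\Delta^J$. Over $k/\mathfrak m$ the line $z\mu$ lies in the support
of $B$, so $B_0^\mu\otimes k/\mathfrak m$ is infinite dimensional.

Now let $\mu$ be $J$-regular and put $T=k[z]$. The determinant
$\pm\prod\alpha^{\alpha_J^2}$ of the resolution of $B$ becomes a polynomial
$f\in T$ of degree $\sum_{\alpha\in\Delta^J}\alpha_J^2$ whose leading
coefficient is a unit. So the resolution stays exact over $T$, and also after
any change of the ring $k$. Thus $B_\lambda^\mu$ is flat over $k$. It is
finitely presented since it is killed by $f$. So it is projective, of rank
$\deg f$, and for $\lambda=0$ the resolution gives the stated Hilbert series.

For a $T$-module $M$ killed by $f$, taking the coefficient of $z^{-1}$
identifies $\Hom_T(M,T[f^{-1}]/T)$ with $\Hom_k(M,k)$. Together with Lemma
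\ref{comm}(iii) and Theorem \ref{main}(iii), this proves (ii).

For $\lambda=0$, the trace $\Tr$ puts the components of degrees $d$ and
$2h-4-d$ in duality. Those of degree $<h$ are free over $k$, because the
relations begin in degree $h$. Hence all of them are free. Next replace $k$
by $k[s]$, with $\deg s=2$, and $\lambda$ by $s\lambda$. We obtain a graded
projective $k[s]$-module whose reduction modulo $s$ is the free module
$B_0^\mu$. It is therefore graded free, and setting $s=1$ completes the proof
of (i).

By Theorem \ref{main}(ii), the trace space is the cokernel of
$z\ad\mu+\ad(\lambda+E)$ on $\uu_J\otimes T$. As $\ad\mu$ is invertible, this
is $\uu_J\otimes k$ with the stated action of $z$. By (ii) the center is dual
to the trace space, so by Lemma \ref{comm}(iii) it equals
$N_J^\vee\otimes_ST=Z(B)\otimes_ST$. This proves (iii).

By duality, the top degree of $B_0^\mu$ is $2h-4$, so $z^{h-1}=0$. Also $\Tr$
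identifies $e_jB_0^\mu[2h-4]$ with $k$, and $\Tr(z^{h-2}e_j)=\tau_j(\mu)$.
Over a field the socle is the orthogonal complement of the part of positive
degree, that is, the top component. At the prime $\p=(p,x_j)$ we have
$\Pi_\p=(S_\p/(x_j))e_j$ by Lemma \ref{fiber}. So Theorem \ref{main}(iii)
shows that $x_j\tau_j$ is a unit of $S_\p$. Hence $\tau_j\ne0$ modulo $p$,
and (iv) follows.

For (v), the blocks correspond to the $k$-points of $Z(B)\otimes_ST$. The
inclusion $Z(B)\subset\prod S/(\alpha)$ is finite. So every point has the form
$$
\pi_\alpha:\quad z\mapsto z_\alpha=-\alpha(\lambda)/\alpha(\mu),\qquad
(f_\beta)_\beta\mapsto f_\alpha(\mu z_\alpha+\lambda).
$$
If $\alpha$ and $\beta$ are joined by an edge, then $\pi_\alpha=\pi_\beta$ by
Theorem \ref{main}(iv). Conversely, suppose that $z_\alpha=z_\beta$, and let
$\p\subset S$ be the kernel of evaluation at $\mu z_\alpha+\lambda$. The
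indicator function of the component of $\alpha$ belongs to $Z(B)_\p$. It
separates $\pi_\alpha$ from $\pi_\beta$ unless $\beta$ is in that component.
This proves the statement on blocks.

If there is an edge, there are fewer blocks than the dimension $|\Delta^J|$
of the center, so the algebra is not semisimple. If there is none, each block
has center $k$. Every trace on the block is then a multiple of $\Tr$. In
particular a simple character is a nonzero multiple of $\Tr$. So $\Tr$ kills
the radical, which must be zero. \qed

\section{The Lefschetz property}

\subsection{Proof of Theorem \ref{lef}}

We construct $\Pi_0^\mu e_i$ from a Hermitian metric on $Y=\Pi_0e_i$. The
existence of the metric is an instance of King's theorem on stable
representations \cite{Ki}, and we include a direct proof. The passage from
the metric to a module is modeled on the twistor family of a hyperk\"ahler
quotient \cite{HKLR}.

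We may assume that $h>2$. Write $Y_d$ for the graded components of $Y$. The
module $Y$ is generated by $Y_0=\CC e_i$, and its socle is the line
$Y_{h-2}$.

\begin{lemma}\label{metric}
There is a Hermitian metric on $Y$, with the spaces $e_jY_d$ mutually
orthogonal, such that $\sum_{b\in\overline Q}[b^\dagger,b]$ acts by $\mu_j$
on $e_jY_d$ for all $j$ and all $d<h-2$.
\end{lemma}

\begin{proof}
Fix a reference metric $|\cdot|$ in which these spaces are orthogonal.
Consider the metrics $\|\cdot\|$ with the same property which agree with it
on $Y_{h-2}$. Let $g_{d,j}$ be their Gram matrices on $e_jY_d$, in bases
orthonormal for $|\cdot|$. Using Hilbert--Schmidt norms, put
$$
\ell=1+\sum_{b\in\overline Q}\|b\|^2,\qquad
\Psi=\ell+\sum_{d<h-2}\sum_j\mu_j\log\det g_{d,j}.
$$
The paths of length $h-2-d$ embed $Y_d$ in a sum of copies of $Y_{h-2}$, and
$Y_d$ is spanned by paths applied to $e_i$. So there is a constant $c>0$,
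independent of the metric, such that
$$
c\,\ell^{-h}|y|\le\|y\|\le c^{-1}\ell^h\|e_i\|\,|y|
\qquad(y\in e_jY_d).
$$
By the first inequality each $\log\det g_{d,j}$ is at least
$-c'(1+\log\ell)$, for a constant $c'$. Since all $\mu_j\ge0$, it follows that
$\ell$ is bounded on each sublevel set of $\Psi$. Since $\mu_i>0$ and
$\det g_{0,i}=\|e_i\|^2/|e_i|^2$, so is $\|e_i\|$. The two inequalities now
show that the sublevel sets are compact. Hence $\Psi$ has a minimum.

Vary the minimizing metric by $1+\varepsilon s$, where $s$ is a Hermitian
operator on $e_jY_d$. The derivative of $\Psi$ is the trace of
$s(\mu_j-\sum_b[b^\dagger,b])$, and it vanishes for all $s$.
\end{proof}

For $a\in Q$ define operators of degree $1$ on $Y[z]$ by
$$
\widehat a=a+z(a^*)^\dagger,\qquad \widehat{a^*}=a^*-za^\dagger .
$$
The sum $\sum[a,a^*]$ vanishes on $Y$, and so does its adjoint
$\sum[(a^*)^\dagger,a^\dagger]$. Therefore
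$$
\sum_{a\in Q}[\widehat a,\widehat{a^*}]=z\sum_{b\in\overline Q}[b^\dagger,b].
$$
The subspace $U=\bigoplus_dz^{h-1-d}Y_d[z]$ is stable under these operators,
and it contains $zY_{h-2}[z]$. By Lemma \ref{metric}, the quotient
$$
\widehat Y=Y[z]/U=\bigoplus_dY_d\otimes\CC[z]/(z^{h-1-d})
$$
is thus a graded $\Pi_0^\mu$-module. It is generated by $e_i$, because
$\widehat Y/z\widehat Y=Y$. Its Hilbert series is the $i$-th column of
$$
\frac{H_0(t)-t^{2h-2}H_0(t^{-1})}{1-t^2}=\frac{(1-t^hP)H_0(t)}{1-t^2}.
$$
We have $\alpha(\mu)>0$ whenever $\alpha_i>0$. So by Theorem \ref{main}(i)
and Lemma \ref{comm}(iii), this is also the Hilbert series of
$\Pi_0^\mu e_i$. Hence $\widehat Y\cong\Pi_0^\mu e_i$. Every Jordan block of
$z$ on $\widehat Y$ runs from some degree $d$ to the degree $2h-4-d$, and the
theorem follows. \qed

\subsection{Two counterexamples}

Theorem \ref{lef} does not extend to all regular real weights. In type $A_3$,
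formula \eqref{tau} gives
$$
\tau_2=\pm\frac{x_1+2x_2+x_3}{x_2(x_1+x_2)(x_2+x_3)(x_1+x_2+x_3)} .
$$
So $z^{h-2}e_2=0$ for the regular weight $\mu=(1,2,-5)$, by Theorem
\ref{ext}(iv).

In characteristic $2$ the Lefschetz property can fail for \emph{every}
regular weight. Let $Q$ have type $D_4$, so that $h=6$, and let $J$ consist of
the nodal vertex. The $k[z]$-algebra $B_0^\mu$ is generated by two of the
loops at that vertex, say $u$ and $v$. By Theorem \ref{ext} it has dimension
$12$ and its center has dimension $9$, so $[u,v]\ne0$. Modulo $z$ we have
$u^2=v^2=(u+v)^2=0$. In characteristic $2$ this gives $[u,v]=zy$ for some
nonzero $y$ of degree $2$. The root $\theta$ is the only one with
$\alpha_J>1$, so it kills all commutators in $B$. Hence $z^2y=0$, and $z^2$ is
not injective in degree $2=h-4$.

\end{document}
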